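# A short proof of the size-one theorem for wild bootstrap tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pötscher and Preinerstorfer proved that a wild bootstrap test of a linear hypothesis has size one under unknown heteroskedasticity whenever its nominal level exceeds a computable threshold. We derive their general theorem and all six of their theorems for Wald statistics, with the same hypotheses and thresholds, from one elementary lemma. The lemma assigns to each bootstrap draw a *margin*: its distance from the set where the bootstrap statistic is at least the observed one. The only limit theorem used is continuity of a measure along increasing sets. The proof also gives a finite bound on the rejection probability, of optimal order.

## 1. The theorem

### Setting

Let $X$ be an $n\times k$ matrix of rank $k$, where $1\le k<n$. Let $R$ be a $q\times k$ matrix of rank $q\ge1$, and let $r\in\mathbb R^q$. Put $\mathcal M=\operatorname{span}(X)$ and $\mathcal M_0=\{X\beta:R\beta=r\}$. Under the null hypothesis,
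$$Y=\mu_0+\sigma\operatorname{diag}(\tau)Z,\qquad Z\sim N(0,I_n),$$
where $\mu_0\in\mathcal M_0$, $\sigma>0$, all $\tau_j>0$, and $\sum_j\tau_j^2=1$. We write $e_i$ for the standard basis vectors of $\mathbb R^n$, and $\pi_{\mathcal E}(y)$ for the point of an affine subspace $\mathcal E$ nearest to $y$.

Fix an affine subspace $\mathcal A$ with $\mathcal M_0\subseteq\mathcal A\subseteq\mathcal M$, and any Borel probability measure $\Xi$ on $\mathbb R^n$. The wild bootstrap sample is
$$y^*=y^*(y,\xi)=\pi_{\mathcal B}(y)+\operatorname{diag}(\xi)\bigl(y-\pi_{\mathcal A}(y)\bigr),\qquad \xi\sim\Xi .$$
The *first scheme* takes $\mathcal B=\mathcal M_0$, and the *second scheme* takes $\mathcal B=\mathcal M$.

Fix $\alpha\in(0,1)$. A $(1-\alpha)$-quantile of a Borel function $g$ of $\xi$ is any $x\in(-\infty,\infty]$ with
$$\Xi\{g<x\}\le 1-\alpha\le\Xi\{g\le x\}.\tag{1}$$
The critical value $f(y)$ will be such a quantile, chosen arbitrarily for each $y$. It need not be measurable, so rejection probabilities are inner probabilities under the law of $Y$.

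We say that a rejection region has **size one** if, for every $\mu_0$ and every $\sigma$, the supremum of its probability over $\tau$ equals $1$. If $\{T>f\}$ has size one, so does $\{T\ge f\}$.

### General invariant statistics

**Theorem A** ([1, Theorem A.1]). *Let $T_1,T_2:\mathbb R^n\to(-\infty,\infty]$ be Borel functions invariant under all maps $y\mapsto\gamma(y-\mu)+\mu'$ with $\gamma\ne0$ and $\mu,\mu'\in\mathcal M_0$. Use the first scheme, and let $f(y)$ be a $(1-\alpha)$-quantile of $T_2(y^*(y,\cdot))$. Put*
$$c_i=\sup_{\eta>0}\ \inf_{\|z-e_i\|<\eta}T_1(\mu_0+z),$$
$$G_i=\{\xi:\ T_2\text{ is continuous at }y^*(\mu_0+e_i,\xi)\text{ and its value there is }<c_i\}.$$
*These do not depend on $\mu_0$. If $\alpha>1-\max_i\Xi(G_i)$, then $\{T_1>f\}$ has size one.*

The set $G_i$ is Borel because the continuity points of a function form a $G_\delta$ set.

### Wald statistics

Put $C=R(X'X)^{-1}X'$, so that $Cy$ is the least squares estimate of $R\beta$. Let $u(y)=y-\pi_{\mathcal D}(y)$, where $\mathcal D=\mathcal M$ (unrestricted residuals) or $\mathcal D=\mathcal M_0$ (restricted residuals). The covariance estimator is one of
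$$\Omega(y)=\sum_{j=1}^n d_j\,u_j(y)^2\,(Ce_j)(Ce_j)'\qquad\text{(robust)},$$
$$\Omega(y)=\frac{\|u(y)\|^2}{n-\dim\mathcal D}\,CC'\qquad\text{(uncorrected)}.$$
The weights $d_j>0$ are arbitrary constants, so HC0–HC4 and HC0R–HC4R are included. In the robust case we assume, as in [1, Assumptions 1 and 2], that
$$\text{the vectors }Ce_j\text{ with }e_j\notin\mathcal D-\mu_0\text{ span }\mathbb R^q.\tag{2}$$

For $a\in\mathbb R^q$ and a positive semidefinite matrix $V$, let $W(a,V)=a'V^{-1}a$ if $V$ is nonsingular, and $W(a,V)=\infty$ otherwise. The statistic and its bootstrap version are
$$T(y)=W\bigl(Cy-r,\ \Omega(y)\bigr),\qquad S(y,\xi)=W\bigl(Cy^*-C\pi_{\mathcal B}(y),\ \Omega(y^*)\bigr).$$
Here $C\pi_{\mathcal B}(y)$ equals $r$ in the first scheme and $Cy$ in the second. Let $T^0$ and $S^0$ be the same functions with the value $\infty$ replaced by $0$.

Call an index $i$ *regular* if $\Omega(\mu_0+e_i)$ is nonsingular. Call it *degenerate* if $u(\mu_0+e_i)=0$ and $Ce_i\neq0$. Define
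$$\vartheta=1-\max_{i\text{ regular or degenerate}}p_i,\qquad p_i=\Xi\{\xi:S(\mu_0+e_i,\xi)<T(\mu_0+e_i)\},$$
where an empty maximum is $0$.

**Theorem B** ([1, Theorems 5.1, 5.2 and 5.7–5.10]). *The two classes of indices and the numbers $p_i$ do not depend on $\mu_0$. Let $f(y)$ be a $(1-\alpha)$-quantile of either* (a) $S^0(y,\cdot)$ *or* (b) $S(y,\cdot)$. *If $\alpha>\vartheta$, then $\{T^0>f\}$ has size one.*

The cases correspond to those of [1] as follows.

| Residuals in $\Omega$ | Scheme | Robust | Uncorrected |
|---|---|---|---|
| unrestricted | either (see [1, Remark 5.4]) | Theorem 5.1 | Theorem 5.2 |
| restricted | first | Theorem 5.7 | Theorem 5.8 |
| restricted | second | Theorem 5.9 | Theorem 5.10 |

In every case, $\vartheta$ is exactly the threshold of [1]:

- For regular $i$, the event defining $p_i$ says that $S^0<T^0$ and $\Omega(y^*)$ is nonsingular. This event appears in all six theorems.
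- For degenerate $i$, we have $T(\mu_0+e_i)=\infty$, so the event says only that $\Omega(y^*)$ is nonsingular. With unrestricted residuals, degenerate means $e_i\in\mathcal M$ and $Ce_i\ne0$. This gives the terms $\vartheta_{2,Het}$ and $\vartheta_{2,uc}$ of [1].
- With restricted residuals there are no degenerate indices, since $\mu_0+e_i\in\mathcal M_0$ implies $Ce_i=0$.

## 2. The previous proof and what is new

Theorems A and B are due to Pötscher and Preinerstorfer [1], and theirs is the only proof I know. Their later papers [5, 6] concern size control by nonrandom critical values and refer to [1] for the wild bootstrap.

The proof of Theorem A in [1] has four stages.

1. Replace $T_2$ by an envelope equal to $\infty$ at its discontinuities. Choose a cutoff that is a continuity point of the envelope's bootstrap distribution function.
2. Use Fatou's lemma to compare the original and the modified distribution functions at that cutoff along convergent sequences ([1, Lemma A.3]).
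3. Deduce that the rejection region contains a cone around a coordinate axis.
4. Apply weak convergence to a singular Gaussian law ([2, Lemma E.1]) and the portmanteau theorem.

Four of the Wald theorems are then deduced from Theorem A. The other two do not fit it, because their bootstrap statistic is not a function of $y^*$ alone. For these, [1] proves a further invariance lemma and runs the argument again.

**What is new** is the following.

- **The margin argument.** We measure distance in the joint space of data and multipliers. This gives a Lipschitz function of $\xi$, however irregular the statistics are, and one of its level sets determines the cone directly. Stages 1 and 2 disappear: there is no envelope, common cutoff, continuity point of a distribution function, or convergence lemma.
- **One proof for all cases.** The lemma allows the bootstrap statistic to depend on both data and multipliers. Both schemes, both kinds of residuals and both covariance estimators are therefore handled together.
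- **An inequality in place of stage 4.** In both theorems, if $i$ attains the maximum, there is a $\delta>0$ such that
$$\Pr(\text{reject})\ \ge\ 1-\frac{\sqrt{1-\tau_i^2}}{\delta\,\tau_i}\tag{3}$$
for all $\mu_0,\sigma,\tau$ and all choices of $f$. Size one follows by letting $\tau_i\to1$.

The geometric picture is not new. That the data concentrate near an axis lying inside the rejection region is the idea of [1, 2]. Its analogue for power goes back to Martellosio [4] and was proved in [3]. The trace and hyperplane observations in Section 4 also have counterparts in [1]. No result from these papers is assumed below.

## 3. The margin lemma

Let $t:\mathbb R^n\to(-\infty,\infty]$ and $s:\mathbb R^n\times\mathbb R^n\to(-\infty,\infty]$, with $s$ Borel in its second argument. Suppose that
$$t(\gamma z)=t(z),\qquad s(\gamma z,\xi)=s(z,\xi)\qquad\text{for all }\gamma\ne0.\tag{4}$$

Fix an index $i$. Call $\xi$ **stable** if $s(z,\zeta)<t(z)$ for all $(z,\zeta)$ in some neighbourhood of $(e_i,\xi)$. In particular, $\xi$ is stable if
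$$s\text{ is continuous at }(e_i,\xi)\quad\text{and}\quad s(e_i,\xi)<\sup_{\eta>0}\ \inf_{\|z-e_i\|<\eta}t(z).\tag{5}$$
Indeed, any number strictly between the two sides of (5) separates $s$ from $t$ near $(e_i,\xi)$.

Write $z_{-i}$ for $z$ with its $i$th coordinate deleted.

**Lemma.** *Suppose that the stable $\xi$ have $\Xi$-measure greater than $1-\alpha$. Then there is a $\delta>0$ such that*
$$\Xi\{\xi:s(z,\xi)<t(z)\}>1-\alpha\tag{6}$$
*for every $z$ in the cone $K=\{z:\|z_{-i}\|<\delta|z_i|\}$. Moreover,*
$$\Pr(Y-\mu_0\notin K)\le\frac{\sqrt{1-\tau_i^2}}{\delta\,\tau_i}.\tag{7}$$

*Proof.* Let $L=\{(z,\zeta):s(z,\zeta)\ge t(z)\}$. Define the margin of $\xi$ by
$$\rho(\xi)=\operatorname{dist}\bigl((e_i,\xi),L\bigr),$$
with $\rho\equiv\infty$ if $L$ is empty. As $\delta\downarrow0$, the open sets $\{\rho>\delta\}$ increase to $\{\rho>0\}$, which is the set of stable $\xi$. So we can fix $\delta>0$ with $\Xi\{\rho>\delta\}>1-\alpha$.

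Let $z\in K$, so that $\|z/z_i-e_i\|<\delta$. If $\rho(\xi)>\delta$, then $(z/z_i,\xi)\notin L$, and (4) gives $s(z,\xi)<t(z)$. This proves (6).

The event in (7) is $\{|Z_i|\le H\}$, where
$$H=\frac1{\delta\tau_i}\Bigl(\sum_{j\ne i}\tau_j^2Z_j^2\Bigr)^{1/2}.$$
The variable $Z_i$ is independent of $H$ and has density at most $1/2$. So this event has probability at most $\mathbb EH\le(\mathbb EH^2)^{1/2}=\sqrt{1-\tau_i^2}/(\delta\tau_i)$. ∎

By the left inequality in (1), statement (6) forces $t(z)$ to exceed every $(1-\alpha)$-quantile of $s(z,\cdot)$. Thus **the test rejects on all of $K$**, and (7) gives (3). It remains to check (4) and (5) in the two theorems.

## 4. Proofs of the theorems

Write $y=\mu_0+z$. For an affine subspace $\mathcal E\supseteq\mathcal M_0$, let $P_{\mathcal E}$ be the orthogonal projector onto the linear space $\mathcal E-\mu_0$. This space does not depend on $\mu_0$. Since $\pi_{\mathcal E}(\mu_0+z)=\mu_0+P_{\mathcal E}z$,
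$$y^*(\mu_0+z,\xi)=\mu_0+z^*,\qquad z^*=P_{\mathcal B}z+\operatorname{diag}(\xi)(I-P_{\mathcal A})z.$$
The vector $z^*$ is linear in $z$, jointly continuous in $(z,\xi)$, and free of $\mu_0$.

### Proof of Theorem A

Take $t(z)=T_1(\mu_0+z)$ and $s(z,\xi)=T_2(\mu_0+z^*)$. By invariance, the functions $z\mapsto T_j(\mu_0+z)$ do not depend on $\mu_0$ and are unchanged when $z$ is multiplied by a nonzero scalar. Hence $c_i$ and $G_i$ do not depend on $\mu_0$, and (4) holds.

Choose $i$ with $\Xi(G_i)>1-\alpha$. Since $z^*$ is jointly continuous, every $\xi\in G_i$ satisfies (5). The lemma gives (3), and hence size one. ∎

### Proof of Theorem B

Put $Q=I-P_{\mathcal D}$ and $V(z)=\Omega(\mu_0+z)$. Since $u(\mu_0+z)=Qz$, the entries of $V(z)$ are quadratic forms in $z$ that do not involve $\mu_0$. Using $C\mu_0=r$, take
$$t(z)=T(\mu_0+z)=W\bigl(Cz,\ V(z)\bigr),$$
$$s(z,\xi)=S(\mu_0+z,\xi)=W\bigl(C\operatorname{diag}(\xi)(I-P_{\mathcal A})z,\ V(z^*)\bigr).$$
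The vector $\mu_0$ has disappeared, which proves the first assertion. (If $\mathcal D=\mathcal M$, then $QP_{\mathcal B}=0$, so the two schemes give the same $s$.) Condition (4) follows from $W(\gamma a,\gamma^2V)=W(a,V)$.

As a map into $[0,\infty]$, the function $W$ is continuous wherever it is finite. It is also continuous at $(a,0)$ for $a\ne0$, because $W(a,V)\ge\|a\|^2/\operatorname{tr}V$ for nonsingular $V$, and $W=\infty$ otherwise. So $t$ is continuous at $e_i$ for every regular or degenerate $i$.

Choose such an $i$ with $p_i>1-\alpha$. If $s(e_i,\xi)<t(e_i)$, then $s$ is finite at $(e_i,\xi)$, hence continuous there, and (5) holds. The lemma therefore applies. Since $S^0\le S$, statement (6) also holds with $S^0$ in place of $S$. So $T>f$ on $\mu_0+K$ in both cases (a) and (b).

Finally, $T^0(Y)=T(Y)$ almost surely. To see this, note that $Q$ is symmetric, so outside finitely many hyperplanes we have $(Qz)_j\ne0$ for every $j$ with $Qe_j\ne0$. For such $z$, the robust $V(z)$ is positive definite by (2). So is the uncorrected $V(z)$, because $Q\ne0$ and $CC'=R(X'X)^{-1}R'$ is positive definite. Thus (3) holds for $\{T^0>f\}$, which therefore has size one. ∎

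## 5. Complements

The proofs are complete. This section recovers the extensions in [1, Section 7] and records two facts about the bound (3).

**Smaller variance models.** We used only that $\tau_i$ can approach $1$ for the chosen index $i$. So both theorems hold for any set of admissible $\tau$, provided the maxima are restricted to those $i$ for which $e_i$ lies in the closure of that set.

**Non-Gaussian errors.** The cone $K$ does not depend on the error law. Let $Z$ have any fixed distribution, and put $\kappa=\sqrt{1-\tau_i^2}/\tau_i$. In place of (7) we have
$$\Pr(Y-\mu_0\notin K)\le\Pr\bigl(\delta|Z_i|\le\kappa\|Z\|\bigr)\ \longrightarrow\ \Pr(Z_i=0)\qquad(\kappa\downarrow0).$$
So Theorem A needs only $\Pr(Z_i=0)=0$.

The same is true of Theorem B when $i$ is regular. In that case $T^0=T$ near $\mu_0+e_i$, so the lemma applies directly with $t(z)=T^0(\mu_0+z)$. For degenerate $i$, it suffices that in addition $\Omega(Y)$ be almost surely nonsingular. Both conditions hold whenever $Z$ has a density. As in [1], random regressors are handled by conditioning on $X$.

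**Variances bounded below.** Suppose the model requires $\tau_j^2\ge b$ for all $j$, where $0<b\le1/n$. It is observed in [1, Section 4], by continuity, that the size is close to one for small $b$. Taking $\tau_j^2=b$ for $j\ne i$ in (3) quantifies this. Under the hypotheses of either theorem, with Gaussian errors, the size is at least
$$1-\frac1\delta\sqrt{\frac{(n-1)b}{1-(n-1)b}},$$
where $\delta$ does not depend on $b$.

**The order in (3) is optimal.** Keep Gaussian errors and the hypotheses of either theorem. Suppose the acceptance region is Borel and invariant under nonzero scalings about $\mu_0$. Let $A(\varepsilon)$ be its probability when $\tau_j=\varepsilon\tau_i$ for all $j\ne i$, where $0<\varepsilon\le1$. Then
$$\varepsilon A(1)\ \le\ A(\varepsilon)\ \le\ \varepsilon\sqrt{n-1}\,/\,\delta .$$

The upper bound is (3). For the lower bound, invariance shows that acceptance is almost surely determined by $w=\varepsilon Z_{-i}/Z_i$. This vector has the multivariate Cauchy density $c\,\varepsilon(\varepsilon^2+\|w\|^2)^{-n/2}$ on $\mathbb R^{n-1}$, where $c$ depends only on $n$. That density is pointwise at least $\varepsilon$ times the density for $\varepsilon=1$, which proves the bound.

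So, unless the test rejects almost surely under homoskedasticity, its acceptance probability is of exact order $\varepsilon$.

## References

[1] B. M. Pötscher and D. Preinerstorfer, How reliable are bootstrap-based heteroskedasticity robust tests? *Econometric Theory* 39 (2023), 789–847. arXiv:2005.04089. Numbering follows the November 2021 version.

[2] D. Preinerstorfer and B. M. Pötscher, On size and power of heteroskedasticity and autocorrelation robust tests. *Econometric Theory* 32 (2016), 261–358. arXiv:1304.1383.

[3] D. Preinerstorfer and B. M. Pötscher, On the power of invariant tests for hypotheses on a covariance matrix. *Econometric Theory* 33 (2017), 1–68. arXiv:1404.1310.

[4] F. Martellosio, Power properties of invariant tests for spatial autocorrelation in linear regression. *Econometric Theory* 26 (2010), 152–186.

[5] B. M. Pötscher and D. Preinerstorfer, Valid heteroskedasticity robust testing. arXiv:2104.12597.

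[6] B. M. Pötscher and D. Preinerstorfer, A necessary and sufficient condition for size controllability of heteroskedasticity robust test statistics. arXiv:2412.17470, version of June 2026.
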